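\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{conj}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{para}[subsection]{}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}

\begin{document}

\title{Heights of motives and unipotent automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kato showed that the finiteness of motives of bounded height implies the Tate conjecture for homomorphisms of $p$-adic realizations, under restrictions on $p$. We give a short proof which works for every $p$. It rests on the fact that a unipotent automorphism of the Galois representation does not change the height.
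\end{abstract}

\begin{para}
The main result of Kato's paper on heights of motives \cite[Proposition 4.4]{Ka} derives the Tate conjecture for homomorphisms from a finiteness conjecture. The purpose of this note is to prove it without computing the change of a height under an isogeny.

Let $M$ and $M'$ be motives over a number field and let $f:M_p\to M'_p$ commute with the Galois action. We move a lattice in $M_p\oplus M'_p$ by the automorphisms
$$u_n:(x,y)\mapsto (x,\;y+p^{-n}f(x)).$$
The height is made of determinants and $u_n$ is unipotent, so the height stays the same (sections \ref{Ho}--\ref{He}). The finiteness conjecture then replaces $u_n$, up to a bounded factor, by an automorphism of the motive $M\oplus M'$, and we recover $f$ in the limit (section \ref{Ta}).

This removes from the proof Fontaine--Laffaille theory, the Weil conjectures, and the classification of de Rham characters of $\Gal(\bar\Q/\Q)$. The three hypotheses on $p$ in \cite{Ka} disappear with them. We do not assume that the category of motives is semi-simple.

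From \cite{Ka} we take only the construction of the height and the statement of the conjecture. Both are recalled below.
\end{para}

\section{Hodge theory}\label{Ho}

\begin{para}\label{metric}
Let $H$ be a Hodge structure of weight $w$ with lattice $H_\Z$, and put
$$L(H)=\otimes_r\,(\det \gr^r H_\C)^{\otimes r}=\otimes_r\,(\det H^{r,w-r})^{\otimes r}.$$
If $s\in L(H)$, its complex conjugate $\bar s$ lies in $\otimes_r(\det H^{r,w-r})^{\otimes (w-r)}$, so $s\otimes\bar s$ lies in $(\det H_\C)^{\otimes w}$. Write $s\otimes \bar s$ as $z$ times a generator of $(\det H_\Z)^{\otimes w}$. The metric of \cite[section 1]{Ka} is $|s|=|z|^{1/2}$.

Thus, once the rational Hodge structure is fixed, the metric depends on $H_\Z$ only through the subgroup $\det H_\Z$ of $\det H_\Q$.
\end{para}

\section{$p$-adic Hodge theory}\label{pHo}

\begin{para}\label{local}
For a field $K$, write $G_K$ for its absolute Galois group. Let $V$ be a de Rham representation of $G_{\Q_p}$ and let $T\subset V$ be a stable lattice. Put $L_r(V)=\det(D_\dR(V)/D^r_\dR(V))$. Taking determinants in the exact sequence of \cite{BK}
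\begin{multline*}
0\to H^0(\Q_p,V)\to D_\crys(V)\to D_\crys(V)\oplus D_\dR(V)/D^0_\dR(V)\\
\to H^1_f(\Q_p,V)\to 0
\end{multline*}
and canceling the two copies of $D_\crys(V)$, one gets an isomorphism
$$\iota:\det H^1_f(\Q_p,V)\otimes(\det H^0(\Q_p,V))^{-1}\overset{\cong}\to L_0(V).$$
Let $H^1_{cf}(\Q_p,T)$ be the intersection of the images of the trace maps $H^1_f(F,T)\to H^1_f(\Q_p,T)$, for $F/\Q_p$ finite unramified. The lattices $L_r(T)\subset L_r(V)$ of \cite[section 2]{Ka} are given by $L_r(T)=L_0(T(r))$ and
$$L_0(T)=\iota\bigl({\det}_{\Z_p} H^1_{cf}(\Q_p,T)\otimes({\det}_{\Z_p} H^0(\Q_p,T))^{-1}\bigr).$$
Only the functoriality of this construction will matter.
\end{para}

\begin{lem}\label{unip}
If $u$ is a unipotent automorphism of $V$ commuting with $G_{\Q_p}$, then $L_r(uT)=L_r(T)$ for all $r$.
\end{lem}

\begin{proof}
After a twist we may take $r=0$. The isomorphism of Galois modules $u:T\to uT$ carries $H^0$ and $H^1_{cf}$ of $T$ onto those of $uT$. Also $u$ acts on the exact sequence in \ref{local}, in the same way on both copies of $D_\crys(V)$, so it commutes with $\iota$. Hence
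$$L_0(uT)=\det\bigl(u\mid D_\dR(V)/D^0_\dR(V)\bigr)\cdot L_0(T).$$
The functor $D_\dR/D^0_\dR$ is additive, so it takes $u$ to a unipotent map. The determinant is therefore $1$.
\end{proof}

\section{Heights of motives}\label{He}

\begin{para}
Let $K$ be a number field, and fix an embedding $\bar K\subset\C$. A motive over $K$ will be a Grothendieck motive for homological equivalence, with $\Q$-coefficients, whose realization has a single weight. (Everything below holds word for word for Andr\'e's motives.) The unit motive is $\one$. We write $M_B$, $M_\dR$, $M_p$, $M_{\A^f}$ for the Betti, de Rham, $p$-adic and adelic realizations of $M$. The functor $M\mapsto M_B$ is faithful, and $M_p=\Q_p\otimes M_B$.

A $\Z$-motive is a pair $(M,T)$, where $T=\prod_\ell T_\ell$ is a $G_K$-stable $\hat\Z$-lattice in $M_{\A^f}$. A morphism $(M,T)\to(M',T')$ is an element of $\Hom(M,M')$ which sends $T$ into $T'$.
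\end{para}

\begin{para}\label{height}
Fix integers $a\le b$ with $M^a_\dR=M_\dR$ and $M^b_\dR=0$. Suppose first that $K=\Q$. The line $L_r=\det(M_\dR/M_\dR^r)$ has a $\Z$-structure whose completion at each prime $\ell$ is $L_r(T_\ell)$. This gives a $\Z$-structure on
$$\bigl(\otimes_{a<r<b}\,L_r^{-1}\bigr)\otimes L_b^{\otimes(b-1)}=\otimes_r\,(\det\gr^rM_\dR)^{\otimes r},$$
and \ref{metric}, applied to the lattice $M_B\cap T$, gives a metric on the same line. The height is $h(M,T)=-\log|e|$, where $e$ generates the $\Z$-structure. Over a general $K$, the height is that of the Weil restriction to $\Q$ \cite[section 3]{Ka}.

Only the realizations and their comparison isomorphisms enter this definition. A morphism $M\to M'$ which is bijective on Betti realizations identifies all these data. So if it maps $T$ onto $T'$, then $h(M,T)=h(M',T')$.
\end{para}

\begin{prop}\label{inv}
Let $(M,T)$ be a $\Z$-motive over $K$, and let $u$ be a unipotent automorphism of $M_p$ commuting with $G_K$. Let $uT$ be the lattice obtained from $T$ by changing $T_p$ to $uT_p$. Then $h(M,uT)=h(M,T)$.
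\end{prop}

\begin{proof}
On Galois representations, Weil restriction is induction, and the automorphism induced by $u$ is again unipotent. So we may take $K=\Q$. The two $\Z$-structures agree at $p$ by Lemma \ref{unip}, and nothing has changed at the other primes. Since $\det u=1$, we have $\det(uT)=\det T$, and hence $\det(M_B\cap uT)=\det(M_B\cap T)$. By \ref{metric}, the two metrics agree.
\end{proof}

\section{The Tate conjecture}\label{Ta}

\begin{para}\label{sst}
The type of a motive $M$ consists of its weight and the numbers $\dim\gr^rM_\dR$. For each type we fix $a,b$ as in \ref{height}. We say that $M$ has semi-stable reduction if $M_\ell$ is semi-stable at $v$ for all primes $\ell$ and all finite places $v$ of $K$. For $v\nmid\ell$, this means that inertia acts unipotently. The property is preserved by sums, duals and tensor products.

It is a standard fact that every motive has semi-stable reduction over some finite Galois extension of $K$ (see \cite[6.3]{Be}). Indeed, a smooth projective variety has finitely many bad places. At each of them, after a finite extension, its cohomology is a direct summand of that of a variety with a projective strictly semi-stable model \cite[Theorem 6.5]{dJ}. The cohomology of a variety with such a model is semi-stable, by \cite{RZ} for $v\nmid\ell$ and by \cite{Ts} for $v\mid\ell$. We need this fact only because the following conjecture is restricted to semi-stable motives.
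\end{para}

\begin{conj}[{\cite[Conjecture 4.2]{Ka}}]\label{fin}
For each number field $K$, each type and each $c>0$, the $\Z$-motives over $K$ of that type with semi-stable reduction and height at most $c$ form finitely many isomorphism classes.
\end{conj}

\begin{para}
The idea of obtaining endomorphisms from a finiteness statement, by a sequence of lattices and a compactness argument, is due to Tate \cite{Tat}. It was developed by Zarhin \cite{Za} and Faltings \cite{Fa}. One takes a Galois stable subspace $W$, finally the graph of a homomorphism, and has to bound the heights of the lattices $(W\cap T_p)+p^nT_p$. Kato does this by computing the heights with Fontaine--Laffaille modules, and then comparing the Hodge--Tate weight of a determinant with its Frobenius weight \cite[4.5, 4.6]{Ka}. For a modified height, Koshikawa \cite[Theorem 1.1]{Ko} obtains a bound on the whole isogeny class of a semi-stable motive, with no restriction on $p$, by means of torsion Kisin modules. For abelian varieties, Xie and Yang \cite{XY} have recently given a different proof of Faltings' theorem, using equidistribution of torsion points.

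We keep Tate's compactness argument, and in \ref{ss} his use of idempotents. The new point is that Proposition \ref{inv} is the only information on heights in an isogeny class that is needed. Lemma \ref{cycle} then removes the need for semi-simplicity.
\end{para}

\begin{thm}\label{main}
Assume Conjecture \ref{fin}. Let $(M,T)$ and $(M',T')$ be $\Z$-motives of the same weight over a number field $K$. Then for every prime $p$,
$$\Z_p\otimes_\Z\Hom((M,T),(M',T'))\overset{\cong}\to\Hom_{G_K}(T_p,T'_p).$$
\end{thm}

Proposition 4.4 of \cite{Ka} is the case where $M$ and $M'$ have the same type and are crystalline above $p$, the prime $p$ is unramified in $K$, and $b\le a+p-1$.

\begin{para}\label{setup}
Call a linear map $M_p\to M'_p$ \emph{algebraic} if it lies in $\Q_p\otimes\Hom(M,M')$. The group $\Hom((M,T),(M',T'))$ is the intersection of $\Hom(M,M')$ with the lattice $\Hom(M_B\cap T,M'_B\cap T')$. As $\Z_p$ is flat over $\Z$, the map in the theorem is injective, and its image consists of the algebraic maps which send $T_p$ into $T'_p$. So we have to show that every $G_K$-equivariant map $f:M_p\to M'_p$ is algebraic.

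If $f$ is algebraic over a finite Galois extension $K'$, then averaging over $\Gal(K'/K)$ shows that it is algebraic over $K$. By \ref{sst}, we may thus suppose that $M$ and $M'$ have semi-stable reduction.

Put $N=M\oplus M'$, $E=\End(N)$ and $E_p=\Q_p\otimes E$. Being a linear subspace, $E_p$ is closed in $\End(N_p)$. Let $\pi\in E$ be the projector onto $M$. Regard $f$ as an endomorphism of $N_p$ which is zero on $M'_p$, so that
$$f\pi=f,\qquad \pi f=0,\qquad f^2=0.$$
Our aim is to prove $f\in E_p$.
\end{para}

\begin{prop}\label{limit}
Assume Conjecture \ref{fin}. There is $k\in\GL(N_p)$ such that $\pi k$, $fk$ and $k^{-1}\pi k$ belong to $E_p$.
\end{prop}

\begin{proof}
Let $\Lambda=T\oplus T'$ and $u_n=1+p^{-n}f$ for $n\ge0$. By Proposition \ref{inv}, the $\Z$-motives $(N,u_n\Lambda)$ all have the same height. Hence infinitely many of them are isomorphic to a single one, say $(N,u_m\Lambda)$. For these $n$, choose $\theta_n\in E^\times$ with $\theta_nu_m\Lambda=u_n\Lambda$.

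The elements $k_n=u_n^{-1}\theta_n$ of $\GL(N_p)$ lie in the compact set $\GL(\Lambda_p)u_m^{-1}$. Along a subsequence, they converge to some $k\in\GL(N_p)$. Then
$$\pi\theta_n=\pi k_n\to\pi k,\qquad p^n\theta_n=p^nk_n+fk_n\to fk,$$
so $\pi k$ and $fk$ lie in $E_p$. It follows that $E_p$ contains
$$\theta_n^{-1}(\pi k+p^{-n}fk)=\theta_n^{-1}u_n\pi k=k_n^{-1}\pi k,$$
which tends to $k^{-1}\pi k$.
\end{proof}

\begin{para}\label{ss}
If $E$ is semi-simple, the theorem follows at once. The right ideal $\pi kE_p$ is then generated by an idempotent $\pi kg$, with $g\in E_p$. This idempotent has the same image as $\pi k$, namely $M_p$. So $\pi kg\pi=\pi$, and
$$f=f\pi=(fk)g\pi\in E_p.$$

This is the setting of the argument of Tate and Faltings, and here we have used the conjecture only for the type of $M\oplus M'$. Semi-simplicity is known for Andr\'e's motives \cite{An1}, but for homological motives it is open. To do without it, we apply Conjecture \ref{fin} once more, in rank one. The passage to the determinant in the next proof is a familiar device in questions of conservativity; see \cite[12.1.6.3]{An2} and \cite[Proposition 2]{Kah}.
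\end{para}

\begin{lem}\label{cycle}
Assume Conjecture \ref{fin}. Let $P\ne0$ be a motive of weight $0$ over $K$ such that $\Hom(P,\one)$ separates the points of $P_B$. Then $\Hom(\one,P)\neq0$.
\end{lem}

\begin{proof}
Let $d=\dim P_B$. By hypothesis there is $\alpha:P\to\one^{\oplus d}$ which is bijective on realizations. Put $D=\wedge^dP$. The morphism $(\wedge^d\alpha)^{\otimes n}$ identifies the realizations of $D^{\otimes n}$ with those of $\one$. Give $D^{\otimes n}$ the lattice corresponding to $\hat\Z$. These $\Z$-motives have semi-stable reduction, the same type, and, by \ref{height}, the same height. So two of them are isomorphic.

Since $D$ has rank one, $D\otimes D^\vee\cong\one$: indeed $\one$ is a direct summand whose complement has zero realization. Hence $D^{\otimes n}\cong\one$ for some $n\ge1$. The composite
$$\one\cong D^{\otimes n}\subset P^{\otimes dn}\xrightarrow{\;1\otimes\alpha\otimes\cdots\otimes\alpha\;}P\otimes(\one^{\oplus d})^{\otimes(dn-1)}$$
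is injective on realizations, and its target is a direct sum of copies of $P$. One of its components is nonzero.
\end{proof}

\begin{para}
We now prove Theorem \ref{main} in general. Replacing $(M,M')$ by $(\one,M^\vee\otimes M')$ in \ref{setup}, we may suppose $M=\one$. Take $k$ as in Proposition \ref{limit}, and regard $\mu=\pi k$ as an algebraic linear form $N_p\to M_p=\Q_p$. It suffices to find $z\in\Hom(\one,N)$ for which the scalar $\mu z$ is nonzero, because $(\mu z)\cdot f=(fk)z$ is an algebraic map on $M_p$.

Suppose that there is no such $z$. Then $\mu\in\Q_p\otimes A$, where
$$A=\{\lambda\in\Hom(N,\one)\mid \lambda z=0\text{ for all }z\in\Hom(\one,N)\}.$$
Inside $\End(N_B)=N_B\otimes N_B^\vee$, form the left ideal $I=E\cap(N_B\otimes A)$ of $E$. The element $k^{-1}\pi k$ of $E_p$ factors through $\mu$, so it lies in $\Q_p\otimes I$. Its trace is $1$. Hence $I$ contains an element which is not nilpotent. A suitable polynomial in this element, without constant term, is a nonzero idempotent $\varepsilon\in I$.

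Let $P=\varepsilon N$. If $x\in P_B$ is killed by $A$, then $x=\varepsilon x=0$. Thus $A$ separates the points of $P_B$, and Lemma \ref{cycle} gives a nonzero morphism $z:\one\to P\subset N$. But $z$ is killed by $A$, by the definition of $A$, and so $z=0$. This contradiction completes the proof. \qed
\end{para}

\end{document}
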